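\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\io}{\int_\Omega}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Global boundedness for a doubly degenerate nutrient taxis system with
quadratic sensitivity in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}\ \ We study the no-flux problem for
\begin{equation*}
\left\{
\begin{aligned}
&u_t=\nabla\cdot(uv\nabla u)-\chi\nabla\cdot(u^2v\nabla v)+\ell uv,\\
&v_t=\Delta v-uv
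\end{aligned}
\right.
\end{equation*}
in a smooth bounded domain $\Omega\subset\mathbb R^n$, where $n\ge1$ is arbitrary.
For regular initial data with $\chi\|v_0\|_{L^\infty(\Omega)}\le1$, we construct a
global, bounded and continuous weak solution. This condition does not involve $n$,
$\Omega$, $\ell$ or $u_0$, and $u_0$ may vanish on open sets. The solution converges
exponentially to a state $(u_\infty,0)$, and $u_\infty$ is nonconstant if $u_0$ is
nonconstant and $\io v_0$ is small. The proof combines a weighted interpolation
inequality with a self-mapping argument. The new ingredient is an inequality of
Li--Yau type, which controls the $q$-th power of the negative part of $\Delta v$ by a
power of a norm of $u$ that does not depend on $q$.

\medskip
\noindent{\bf Key words:}\ Nutrient taxis; doubly degenerate diffusion; boundedness;
Li--Yau inequality; pattern formation

\noindent{\bf MSC:}\ 35K65, 35B45, 35B36, 35Q92, 92C17

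\section{Introduction}

Colonies of {\it Bacillus subtilis} grown on poor agar form branched patterns, and the
cells almost stop moving wherever food runs out. Kawasaki et al.\ \cite{Kawasaki}
described this by a diffusivity proportional to both the cell density $u$ and the
nutrient concentration $v$. Leyva, M\'alaga and Plaza \cite{Leyva,Plaza} added nutrient
taxis and arrived at the case $\alpha=2$ of
\begin{equation}\label{gen}
\left\{
\begin{aligned}
&u_t=\nabla\cdot(uv\nabla u)-\chi\nabla\cdot(u^\alpha v\nabla v)+\ell uv,\\
&v_t=\Delta v-uv.
\end{aligned}
\right.
\end{equation}
The main difficulty in \eqref{gen} is a feedback. A high cell density removes the
nutrient, and this switches off the diffusion that should disperse the cells.

In low dimensions the case $\alpha=2$ is well understood. For $n=1$, global solutions
and their convergence to possibly nonconstant profiles were obtained in
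\cite{W1D,LiW}. For $n=2$, small $v_0$ was treated in \cite{Wsmall,WJDE} and general
data in \cite{ZhangLi}. The system without taxis is globally solvable in convex
domains of any dimension \cite{WCV}.

For $n\ge3$, the large-data theory in the literature requires a weaker sensitivity. If
$n=3$, the range $\frac76<\alpha<\frac{13}9$ is due to Li \cite{Li}, and
$\frac32<\alpha<\frac{19}{12}$ to De-ji, Huang and Wang \cite{DHW}. Tran and Yang
\cite{TranYang} study weak solvability for $n=3$ and $\alpha<2$, and single out
$\alpha=2$ as a question beyond the existing methods. Le \cite{Le} proves boundedness in
convex domains for $n\in\{3,4,5\}$ and $1\le\alpha<\frac52-\frac n4$. For $\alpha=2$,
the recent account in \cite{Wuniq} records existence for $n=3$ only under smallness
assumptions on $v_0$. We know of no global existence result for $\alpha=2$, $\chi>0$
and $n\ge4$.

It is instructive to compare with the nondegenerate system
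$u_t=\Delta u-\chi\nabla\cdot(u\nabla v)$, $v_t=\Delta v-uv$. There Tao \cite{Tao}
proved boundedness in every dimension and for every $u_0$ if
$\chi\|v_0\|_{L^\infty(\Omega)}\le\frac1{6(n+1)}$, and global existence without this
condition was obtained very recently in \cite{SWY}. Tao's weighted $L^p$ estimate needs
the two diffusivities to be comparable. It does not carry over to \eqref{gen}, where
the cell diffusivity $uv$ may be both very large and very small.

Our starting point is the work of Huang, De-ji, Li and Wang \cite{HDLW}. They treat
$n=3$ and $\alpha=2$ when the nutrient is consumed by a third, diffusing substance.
They estimate $\io u^\beta v$ by the degenerate dissipation through a weighted
interpolation inequality, and then bound a norm of $u$ by a sublinear power of itself.
The third equation supplies both the sublinear exponent and the exponential decay of
$v$. We ask whether such a loop can be closed without the third equation, and in every
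dimension. Thus we consider
\begin{equation}\label{sys}
\left\{
\begin{array}{ll}
u_t=\nabla\cdot(uv\nabla u)-\chi\nabla\cdot(u^2v\nabla v)+\ell uv,& x\in\Omega,\ t>0,\\
v_t=\Delta v-uv,& x\in\Omega,\ t>0,\\
(uv\nabla u-\chi u^2v\nabla v)\cdot\nu=\nabla v\cdot\nu=0,& x\in\partial\Omega,\ t>0,\\
u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0,& x\in\Omega,
\end{array}
\right.
\end{equation}
in a smooth bounded domain $\Omega\subset\mathbb R^n$, not necessarily convex, with
$n\ge1$, $\chi>0$ and $\ell\ge0$. We assume that
\begin{equation}\label{init}
\left\{
\begin{array}{l}
u_0\in W^{1,\infty}(\Omega),\quad u_0\ge0,\quad u_0\not\equiv0,\\
v_0\in C^3(\Ob),\quad v_0>0\ \text{in }\Ob,\quad \partial_\nu v_0=0\ \text{on }\partial\Omega,
\end{array}
\right.
\end{equation}
and that
\begin{equation}\label{thr}
\chi\|v_0\|_{L^\infty(\Omega)}\le1.
\end{equation}
To keep track of constants, we let $K>0$ be any number such that
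\begin{equation}\label{K}
\|u_0\|_{W^{1,\infty}(\Omega)}+\Big\{\io u_0\Big\}^{-1}
+\|\nabla\ln v_0\|_{L^\infty(\Omega)}+\|\Delta v_0\|_{L^\infty(\Omega)}\le K.
\end{equation}
There is no restriction on the size of $K$.

\begin{theorem}\label{T1}
Let $n\ge1$, and assume \eqref{init}--\eqref{K}. Then \eqref{sys} has a continuous
global weak solution in the sense of Definition \ref{def}, and there is $C(K)>0$ such
that
\[
\|u(\cdot,t)\|_{L^\infty(\Omega)}+\|v(\cdot,t)\|_{W^{1,\infty}(\Omega)}\le C(K)
\qquad\text{for all }t>0.
\]
\end{theorem}

The theorem holds in all dimensions and for cell populations of any size, but it does
not settle the problem for unrestricted $v_0$. Our method needs a condition like
\eqref{thr}; see Remark \ref{rem}.

The next result says that little nutrient causes only a little change in the
population, uniformly in space and time.

\begin{theorem}\label{T2}
There are $C(K)>0$ and $\mu=\mu(K)>0$ such that the solution from Theorem \ref{T1}
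satisfies
\[
\|u(\cdot,t)-u_0\|_{L^\infty(\Omega)}\le C(K)\Big\{\io v_0\Big\}^{\mu}
\qquad\text{for all }t>0.
\]
\end{theorem}

Every pair $(u_*,0)$ is a steady state of \eqref{sys}, and each of our solutions
selects one of them.

\begin{theorem}\label{T3}
For the solution from Theorem \ref{T1}, there are a nonnegative H\"older continuous
function $u_\infty$ on $\Ob$ and constants $C(K),\kappa(K)>0$ such that
\[
\|u(\cdot,t)-u_\infty\|_{L^\infty(\Omega)}+\|v(\cdot,t)\|_{W^{1,\infty}(\Omega)}
\le C(K)e^{-\kappa(K)t}\qquad\text{for all }t>0.
\]
If $u_0$ is not constant, then there is $\delta_0=\delta_0(K,u_0)>0$ such that
$u_\infty$ is not constant whenever $\io v_0\le\delta_0$.
\end{theorem}

The central step is a bound for $M=1+\sup_{t<T}\|u(\cdot,t)\|_{L^p(\Omega)}$ with large
$p$. As in \cite{HDLW}, we use a weighted interpolation inequality and show that its
error term grows more slowly than $M^p$. The error term in \cite{HDLW} has the form
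$\io v^{1-r}|\nabla v|^r$. Under direct consumption it costs $\io u^{r/2}v$, which is
too much. Our inequality (Lemma \ref{L:interp}) has the error term
$\io v(\Delta v)_-^q$ instead, with a large exponent $q$. We then prove that
\begin{equation}\label{keyintro}
\int_0^T\!\!\io v(\Delta v)_-^q\le C(q)M^3\qquad\text{for every }q\ge2
\end{equation}
(Lemma \ref{L:onesided}). Since the power of $M$ does not depend on $q$, the loop closes
in the form $(M-1)^p\le CM^3$, whatever the dimension. The reason behind
\eqref{keyintro} is easiest to see for $\chi=\ell=0$, where
\[
(\partial_t-\Delta+u)\Big(\Delta v-\frac{|\nabla v|^2}{2v}\Big)+(\ln u)_t
=v|D^2\ln v|^2+\frac vu|\nabla u|^2\ge0.
\]
The operator $(\partial_t-\Delta)^{-1}\partial_t$ has order zero, so one expects
$(\Delta v)_-$ to behave like $\ln u$. For $\chi>0$ we replace the factor $\frac12$ by
a solution of a Riccati inequality, and this is where \eqref{thr} is needed.

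Several tools come from elsewhere. One-sided bounds for the Laplacian go back to
Aronson and B\'enilan \cite{AB} and to Li and Yau \cite{LY}; see \cite{BPS} for versions
in Lebesgue spaces and \cite{TWhap} for a non-diffusing cue in haptotaxis. The
expression $2\Delta v-|\nabla v|^2/v$ occurs in Ni's version \cite{Ni} of Perelman's
entropy formula. A cancellation between $\ln u$ and the nutrient equation appears in
integrated form in \cite{W1D}. The substitution $ue^{-\chi v}$ is common in haptotaxis
\cite{FT}, and signal-dependent weights are used in \cite{Tao}. The gradient functional
in Lemma \ref{L:grad} is Winkler's \cite{Wgrad}. The change of time variable and the
duality argument in Sections 3 and 4 follow \cite{W1D,WCV,HDLW}.

Section 2 introduces the solution concept and the regularized problems, and collects
estimates for the nutrient. Section 3 contains the proof of Theorem \ref{T1}.
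Theorems \ref{T2} and \ref{T3} are proved in Section 4.

\section{Preliminaries}

From now on \eqref{init}--\eqref{K} are in force. The letters $C$ and $c$ denote
positive constants which may depend on $\Omega,\chi,\ell,K$ and on the exponents in the
statement at hand. They never depend on the quantities $\eps$, $T$ and $M$ introduced
below. We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$,
$f_\pm=\max\{\pm f,0\}$ and $\cH=\partial_t-\Delta$.

\begin{definition}\label{def}
Let $0\le u\in C^0(\Ob\times[0,\infty))$ and $0<v\in C^{2,1}(\Ob\times[0,\infty))$ be
such that $u^2\in L^2_{loc}([0,\infty);W^{1,2}(\Omega))$. We call $(u,v)$ a continuous
global weak solution of \eqref{sys} if $v$ satisfies its equation and its initial and
boundary conditions classically, and if
\[
-\int_0^\infty\!\!\io u\varphi_t-\io u_0\varphi(\cdot,0)
=\int_0^\infty\!\!\io\Big(-\frac12v\nabla u^2+\chi u^2v\nabla v\Big)\cdot\nabla\varphi
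+\ell\int_0^\infty\!\!\io uv\varphi
\]
for all $\varphi\in C_0^\infty(\Ob\times[0,\infty))$.
\end{definition}

For $\eps\in(0,1)$ we consider the regularized problem
\begin{equation}\label{reg}
\left\{
\begin{array}{ll}
u_{\eps t}=\nabla\cdot(u_\eps v_\eps\nabla u_\eps)
-\chi\nabla\cdot(u_\eps^2v_\eps\nabla v_\eps)+\ell u_\eps v_\eps,& x\in\Omega,\ t>0,\\
v_{\eps t}=\Delta v_\eps-u_\eps v_\eps,& x\in\Omega,\ t>0,\\
\partial_\nu u_\eps=\partial_\nu v_\eps=0,& x\in\partial\Omega,\ t>0,\\
u_\eps(\cdot,0)=u_0+\eps,\quad v_\eps(\cdot,0)=v_0,& x\in\Omega.
\end{array}
\right.
\end{equation}
We drop the index $\eps$ until the proof of Theorem \ref{T1}.

\begin{lemma}\label{L:local}
Problem \eqref{reg} has a positive classical solution on a maximal interval
$[0,T_{\max})$. It is smooth in $\Ob\times(0,T_{\max})$. Up to $t=0$, the function $u$
is H\"older continuous and $v$ is of class $C^{2,1}$. If $T_{\max}<\infty$, then $u$ is
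unbounded. For $t<T_{\max}$, the norm $\|v(\cdot,t)\|_\infty$ is nonincreasing, and
\begin{equation}\label{basic}
0<\chi v\le1,\qquad \frac1K\le\io u\le C,\qquad \int_0^t\!\!\io uv\le\io v_0,
\end{equation}
\begin{equation}\label{logv}
\int_0^t\!\!\io|\nabla\ln v|^2\le C(1+t).
\end{equation}
\end{lemma}

\begin{proof}
Local existence follows from Amann's theory of triangular systems \cite{Amann}, and
the regularity from parabolic theory \cite{LSU}. The extensibility argument of
\cite[Lemma 2.1]{Wsmall} works in any dimension. Indeed, suppose that $u$ is bounded on
a finite interval. Then $1/v$ and $\nabla v$ are bounded there, $u$ is H\"older
continuous by \cite{PV}, and $D^2v$ is bounded by Schauder theory. Comparison gives a
positive lower bound for $u$, so the system stays uniformly parabolic and the solution
continues.

The maximum principle and the identities $\frac d{dt}\io v=-\io uv$ and
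$\frac d{dt}\io u=\ell\io uv$ give the monotonicity and \eqref{basic}. Finally,
$\frac d{dt}\io\ln v=\io|\nabla\ln v|^2-\io u$, and
$\ln v-\ln v_0\le\ln(\max v_0/\min v_0)\le C$ by \eqref{K}. This proves \eqref{logv}.
\end{proof}

We fix an odd integer $p\ge n+4$, and for $T\in(0,T_{\max})$ we put
\begin{equation}\label{M}
M=1+\sup_{0<t<T}\|u(\cdot,t)\|_p.
\end{equation}
Unlike in \cite{HDLW}, the consumption rate has no uniform positive lower bound. The
nutrient still decays, at a rate that depends on $M$ in a controlled way.

\begin{lemma}\label{L:decay}
For $t<T$ we have $\io v^2(\cdot,t)\le Ce^{-ct/M}$. In particular,
$\int_0^T\!\io v\le CM$.
\end{lemma}

\begin{proof}
Let $\bar v$ be the spatial mean of $v$. Since $\frac{2p}{p-1}\le2+\frac2n$, the
H\"older and Poincar\'e--Sobolev inequalities give
\[
\frac{\bar v^2}K\le\io u\bar v^2
\le2\io uv^2+2\|u\|_p\|v-\bar v\|_{\frac{2p}{p-1}}^2
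\le2\io uv^2+CM\io|\nabla v|^2.
\]
Hence $\io v^2\le CM\big(\io|\nabla v|^2+\io uv^2\big)=-\frac{CM}2\frac d{dt}\io v^2$.
Both claims follow.
\end{proof}

Boundary integrals are handled by the trace inequality
\begin{equation}\label{trace}
\int_{\partial\Omega}|f|\le C\io(|\nabla f|+|f|),\qquad f\in W^{1,1}(\Omega),
\end{equation}
and by \cite[Lemma 4.2]{MS}, which states that
\begin{equation}\label{curv}
\partial_\nu|\nabla f|^2\le C|\nabla f|^2\ \text{ on }\partial\Omega
\qquad\text{if }f\in C^2(\Ob)\text{ and }\partial_\nu f=0.
\end{equation}
The next estimate is known; see \cite{Wgrad} and \cite[Lemma 2.7]{HDLW}. We include the
short proof.

\begin{lemma}\label{L:grad}
For each integer $k\ge1$,
\[
\int_0^t\!\!\io v|\nabla\ln v|^{2k+2}\le C+C\int_0^t\!\!\io(1+u^{k+1})v
\qquad\text{for all }t<T_{\max}.
\]
\end{lemma}

\begin{proof}
Put $y=\ln v$, $\gamma=|\nabla y|^2$ and $J=\io v\gamma^{k-1}|D^2y|^2$. From
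\[
\io v\gamma^{k+1}=-\io v\nabla\cdot(\gamma^k\nabla y)\le(2k+\sqrt n)\io v\gamma^k|D^2y|
\]
we get $\io v\gamma^{k+1}\le CJ$. Moreover,
$\cH\gamma=-2|D^2y|^2+2\nabla y\cdot\nabla\gamma-2\nabla y\cdot\nabla u$. When we
differentiate $\io v\gamma^k$ and integrate by parts, the terms containing
$\nabla y\cdot\nabla\gamma$ cancel. By \eqref{curv} and \eqref{trace},
\begin{align*}
\frac d{dt}\io v\gamma^k+2kJ
&\le2k\io u\nabla\cdot(v\gamma^{k-1}\nabla y)+C\int_{\partial\Omega}v\gamma^k\\
&\le C\io uv\big(\gamma^k+\gamma^{k-1}|D^2y|\big)
+C\io v\big(\gamma^k+\gamma^{k+\frac12}+\gamma^{k-\frac12}|D^2y|\big).
\end{align*}
By Young's inequality, the right-hand side is at most $kJ+C\io(1+u^{k+1})v$. It remains
to integrate in time.
\end{proof}

Once $u$ is bounded in $L^p(\Omega)$, the degeneracy in $v$ is uniform in space.

\begin{lemma}\label{L:harnack}
Suppose that $\|u(\cdot,t)\|_p\le C$ for all $t<T_{\max}$. Then for all $t<T_{\max}$,
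\begin{equation}\label{harnack}
\|v(\cdot,t)\|_{W^{1,\infty}(\Omega)}\le Ce^{-ct}
\qquad\text{and}\qquad
\min_{\Ob}v(\cdot,t)\ge c\|v(\cdot,t)\|_\infty.
\end{equation}
\end{lemma}

\begin{proof}
We use the smoothing estimates for the Neumann heat semigroup from
\cite[Lemma 1.3]{Wheat}. For $t\ge1$, comparison gives
\begin{equation}\label{smooth}
\|v(t)\|_\infty\le\|e^{\Delta}v(t-1)\|_\infty\le C\|v(t-1)\|_1.
\end{equation}
Thus $\|v(t)\|_\infty\le Ce^{-ct}$ by Lemma \ref{L:decay}. Since $p>n$, Duhamel's
formula on $((t-1)_+,t)$ gives the same bound for $\|\nabla v(t)\|_\infty$.

For the lower bound, fix $t_0\ge0$ and let $V$ solve the Neumann problem for
$\cH V=uV$ with $V(t_0)=v(t_0)$. Apply Duhamel's formula and the singular Gronwall
inequality in $L^\infty(\Omega)$ to this equation and to its adjoint. This gives
\[
\|V(t)\|_\infty\le C\|v(t_0)\|_\infty,\qquad\|V(t)\|_1\le C\|v(t_0)\|_1
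\qquad\text{for }0\le t-t_0\le2.
\]
Since $\cH\sqrt{vV}=\frac14\sqrt{vV}\,|\nabla\ln(v/V)|^2\ge0$, we have
$\sqrt{v(t)V(t)}\ge e^{(t-t_0)\Delta}v(t_0)$. Using this pointwise and in integrated
form, we obtain
\begin{equation}\label{twobounds}
v(t)\ge c\,\frac{(e^{(t-t_0)\Delta}v(t_0))^2}{\|v(t_0)\|_\infty},\qquad
\|v(t)\|_1\ge c\|v(t_0)\|_1.
\end{equation}
For $t\le2$, take $t_0=0$ and use $\min v_0\ge c\max v_0$. For $t>2$, \eqref{smooth}
and \eqref{twobounds} show that $\|v(t-1)\|_\infty\le C\|v(t-1)\|_1$. The Neumann heat
kernel is positive, so $e^\Delta v(t-1)\ge c\|v(t-1)\|_1$. The first inequality in
\eqref{twobounds} now yields $v(t)\ge c\|v(t-1)\|_\infty\ge c\|v(t)\|_\infty$.
\end{proof}

\section{Global boundedness}

We begin with our counterpart of \cite[Lemma 3.4]{HDLW}. The gradient of the weight now
stands on the left-hand side, and only the negative part of its Laplacian has to be paid
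for. Throughout this section, $\sigma=\frac1{n+1}$.

\begin{lemma}\label{L:interp}
Let $q=1+3(n+1)(p+1)$ and $m>0$. There is $C(m)>0$ with the following property. If
$\varphi\in C^1(\Ob)$ and $\psi\in C^2(\Ob)$ are positive, with $\io\varphi\le m$,
$\chi\psi\le1$ and $\partial_\nu\psi=0$, then
\begin{align}\label{interp}
&\io\psi^{\frac12}|\nabla\psi|^2\varphi^{p+1}+\io\psi^{\frac52}\varphi^{p+1+\sigma}
\nonumber\\
&\qquad\le C(m)\Big\{\io\psi\varphi^{p-1}|\nabla\varphi|^2+\io\psi\varphi^{p+1}
+\io\psi(\Delta\psi)_-^q\Big\}.
\end{align}
\end{lemma}

\begin{proof}
Call the integrals on the left $I_1$ and $I_2$, and let $B$ be the sum of the first two
integrals on the right. Put $f=\varphi^{\frac{p+1}2}$ and $\rho=(\Delta\psi)_-$. Testing
$-\Delta\psi\le\rho$ with $\psi^{\frac32}f^2$ gives
\[
\frac32I_1\le2\io\psi^{\frac32}f|\nabla f||\nabla\psi|+\io\psi^{\frac32}\rho f^2
\le\frac12I_1+2\io\psi^{\frac52}|\nabla f|^2+\io\psi^{\frac32}\rho f^2.
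\]
By the H\"older and Sobolev inequalities,
\[
I_2\le m^\sigma\|\psi^{\frac54}f\|_{2+\frac2n}^2
\le C(m)\|\psi^{\frac54}f\|_{W^{1,2}(\Omega)}^2\le C(m)(B+I_1).
\]
Thus $I_1+I_2\le C(m)\big(B+\io\psi^{\frac32}\rho\varphi^{p+1}\big)$. We have
$\frac{(p+1)q}{q-1}=p+1+\frac\sigma3$, so the Young and H\"older inequalities give
\[
\io\psi^{\frac32}\rho\varphi^{p+1}
\le\io\psi^{\frac32}\varphi^{p+1+\frac\sigma3}+\io\psi^{\frac32}\rho^q
\le I_2^{\frac13}B^{\frac23}+C\io\psi\rho^q.
\]
One more application of Young's inequality absorbs $I_2$.
\end{proof}

The next three lemmas estimate the last term in \eqref{interp} for $\psi=v$. We first
construct an auxiliary function.

\begin{lemma}\label{L:g}
There is a positive function $g\in C^\infty([0,1])$ with $g(0)=\frac12$ such that
\begin{equation}\label{riccati}
s\,(g'-g-1)\ge\Big(g-\frac12-s\Big)^2
\qquad\text{and}\qquad
\Big(\frac sg\Big)''<0\qquad\text{on }[0,1].
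\end{equation}
\end{lemma}

\begin{proof}
Let $Y=6-3s-2s^2$, so that $Y\ge1$ on $[0,1]$. Put $h=-sY'/Y\ge0$ and
$g=\frac12+s+h$. For $s>0$,
\[
g'-g-1-\frac{h^2}s=-\frac{sY''+(1-s)Y'+(\frac12+s)Y}Y=\frac{\frac s2+2s^3}Y\ge0.
\]
This proves the first inequality. With $X=6+15s-4s^3$ we have $g=X/(2Y)$ and
\[
\frac sg=1-\frac{6(s+\frac14)^2}X-\frac{45}{8X}.
\]
For every affine function $l$,
\[
\Big(\frac{l^2}X\Big)''=\frac2X\Big(l'-\frac{lX'}X\Big)^2-\frac{l^2X''}{X^2}.
\]
On $[0,1]$ we have $X>0$, $X'\ge3$ and $X''\le0$. Hence this expression is nonnegative
for $l=s+\frac14$ and positive for $l=1$.
\end{proof}

From now on $s=\chi v$, which lies in $(0,1]$ by \eqref{basic}, and $g,g'$ are
evaluated at $s$. We put $\phi(v)=v/g(\chi v)$ and define
\[
Z=\frac{|\nabla v|^2}{\phi},\qquad P=\Delta v-Z,\qquad
A=D^2v-\frac{\phi'}\phi\nabla v\otimes\nabla v,\qquad
\cD=\frac2\phi|A|^2-\phi''Z^2.
\]
By Lemma \ref{L:g}, we have $cv\le\phi\le Cv$, $\phi''\le-c$ and $|\phi'-2|\le Cv$.
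Also $\operatorname{tr}A=P+(1-\phi')Z$. It follows that
\begin{equation}\label{coercive}
\frac{|A|^2}v+Z^2+P^2+|\Delta v|^2+|\nabla v|^4\le C\cD
\end{equation}
and
\begin{equation}\label{ZP}
Z=P-\operatorname{tr}A+(2-\phi')Z\le P+C(|A|+vZ).
\end{equation}
Because $u_0$ may vanish, we work with $L=\ln(1+u)$ in place of $\ln u$.

\begin{lemma}\label{L:pointwise}
There is a smooth function $b$ on $\Ob\times(0,T_{\max})$ with $|b|\le CL$ such that
\begin{equation}\label{pointwise}
\cH P+(1+s)uP\ge\frac12\cD-L_t-\Delta(vL)+\nabla\cdot(b\nabla v)-CL^2.
\end{equation}
\end{lemma}

\begin{proof}
Put $G=1/\phi$. The second equation in \eqref{reg} gives
\begin{align*}
\cH\Delta v&=-\nabla\cdot(v\nabla u)-\nabla\cdot(u\nabla v),\\
-\cH Z&=2G|D^2v|^2+4G'\nabla v\cdot D^2v\nabla v+G''|\nabla v|^4\\
&\qquad+2Gv\nabla u\cdot\nabla v+(2G+vG')u|\nabla v|^2\\
&=\cD+2g\nabla u\cdot\nabla v+\Big(\frac gv+\chi g'\Big)u|\nabla v|^2.
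\end{align*}
With $\vartheta=\frac u{1+u}$, the first equation gives
\[
L_t=\nabla\cdot(v\nabla u)-\nabla\cdot(v\nabla L)
-\nabla\cdot\big((u-\vartheta)s\nabla v\big)
+\frac{\vartheta^2v}u|\nabla u|^2-s\vartheta^2\nabla u\cdot\nabla v+\ell\vartheta v.
\]
When we add these three identities, $\nabla\cdot(v\nabla u)$ cancels. We expand
$\nabla\cdot((1+s)u\nabla v)$ and insert $\Delta v=P+\frac gv|\nabla v|^2$. The result is
\begin{align}\label{identity}
\cH P+(1+s)uP+L_t={}&\cD+\frac{\vartheta^2v}u|\nabla u|^2
+(2g-1-s-s\vartheta^2)\nabla u\cdot\nabla v\nonumber\\
&+\chi(g'-g-1)u|\nabla v|^2\nonumber\\
&-\nabla\cdot(v\nabla L)+\nabla\cdot(s\vartheta\nabla v)+\ell\vartheta v.
\end{align}
Let $h=g-\frac12-s$ and $N=2L-\vartheta$. Then $0\le\vartheta\le L$, $0\le N\le2L$ and
$\nabla N=(1-\vartheta^2)\nabla u$. Therefore
\[
(2g-1-s-s\vartheta^2)\nabla u=2h\vartheta^2\nabla u+(2h+s)\nabla N.
\]
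By \eqref{riccati} we have $\chi(g'-g-1)\ge h^2/v$, and so
\[
\frac{\vartheta^2v}u|\nabla u|^2+2h\vartheta^2\nabla u\cdot\nabla v
+\chi(g'-g-1)u|\nabla v|^2\ge\frac{\vartheta^2}{uv}|v\nabla u+hu\nabla v|^2\ge0.
\]
By \eqref{coercive}, the rest of the mixed term satisfies
\begin{align*}
(2h+s)\nabla N\cdot\nabla v
&\ge\nabla\cdot\big((2h+s)N\nabla v\big)-CL(|\Delta v|+|\nabla v|^2)\\
&\ge\nabla\cdot\big((2h+s)N\nabla v\big)-\frac12\cD-CL^2.
\end{align*}
Finally, $-\nabla\cdot(v\nabla L)=-\Delta(vL)+\nabla\cdot(L\nabla v)$. Hence
\eqref{identity} implies \eqref{pointwise} with $b=L+s\vartheta+(2h+s)N$.
\end{proof}

The mass bound controls $L$ in every $L^r(\Omega)$ with $r<\infty$. This allows us to
remove the derivatives of $L$ from \eqref{pointwise} by maximal regularity.

\begin{lemma}\label{L:onesided}
For every $q\ge2$ and $T\in(0,T_{\max})$,
\begin{equation}\label{onesided}
\int_0^T\!\!\io v(\Delta v)_-^q\le CM^3.
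\end{equation}
\end{lemma}

\begin{proof}
{\it Step 1: a corrector.} Let $\zeta$ solve
\[
\cH\zeta+\zeta=(1+v)L,\qquad\partial_\nu\zeta=0,\qquad\zeta(\cdot,0)=0.
\]
Put $R=-L-\Delta\zeta$ and $\Lambda=1+L+|\Delta\zeta|$, so that $|R|\le\Lambda$. The
Neumann realization of $1-\Delta$ has maximal $L^j$ regularity on the half-line for
$1<j<\infty$ \cite{HP}. This means that
$\int_0^t\|\Delta\zeta\|_j^j\le C\int_0^t\|(1+v)L\|_j^j$, with $C$ independent of $t$.
Since $L^j\le Cu$, we obtain from \eqref{basic} that
\begin{equation}\label{Lambda}
\int_0^t\!\!\io\Lambda^j\le C(j)\,t\qquad\text{for every }j\in(1,\infty).
\end{equation}
We have $\cH R=-L_t-\Delta(vL)+\Delta\zeta$. By \eqref{pointwise}, the function $W=R-P$
therefore satisfies
\begin{equation}\label{Weq}
\cH W+\frac12\cD\le(1+s)u(R-W)-\nabla\cdot(b\nabla v)+C\Lambda^2.
\end{equation}
It is continuous up to $t=0$, and $W(\cdot,0)\le C$ by \eqref{K}. The equations for $v$
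and $\zeta$ show that $\partial_\nu\Delta v=\partial_\nu\Delta\zeta=0$ for $t>0$. Hence
\eqref{curv} gives
\begin{equation}\label{Wbc}
\partial_\nu W=\partial_\nu Z\le CZ\qquad\text{on }\partial\Omega.
\end{equation}

{\it Step 2: the boundary term.} Let $r=2q-1\ge3$. We claim that
\begin{equation}\label{gradZ}
W^{r-1}|\nabla Z|\le CW^{r-1}\cD^{\frac34}+C\Lambda^r|\nabla\ln v|
\qquad\text{on }\{0<W\le Z\}.
\end{equation}
Indeed, $\nabla Z=\frac2\phi A\nabla v+\frac{\phi'}\phi Z\nabla v$. Together with
\eqref{coercive} and $|\nabla v|^2/v\le CZ$, this shows that
\[
|\nabla Z|\le C(|A|+Z)\frac{|\nabla v|}v,\qquad
(|A|+vZ)\frac{|\nabla v|}v\le C\cD^{\frac34}.
\]
Where $W>0$, we have $P<\Lambda$. If $Z\ge2\Lambda$, then \eqref{ZP} yields
$Z\le C(|A|+vZ)$, and so $|\nabla Z|\le C\cD^{\frac34}$. If $Z<2\Lambda$, then
$W<2\Lambda$ and $|\nabla Z|\le C\cD^{\frac34}+C\Lambda|\nabla\ln v|$. This proves
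\eqref{gradZ}.

Now apply \eqref{trace} to the Lipschitz function $W_+^{r-1}\max\{Z,W_+\}$. Its gradient
involves $\nabla Z$ only on the set in \eqref{gradZ}. Thus
\begin{align}\label{bdry}
\int_{\partial\Omega}W_+^{r-1}Z\le{}&C\io W_+^{r-2}(Z+W_+)|\nabla W|
+C\io W_+^{r-1}\big(Z+W_++\cD^{\frac34}\big)\nonumber\\
&+C\io\Lambda^r|\nabla\ln v|.
\end{align}

{\it Step 3: the energy estimate.} Put
\[
E=\io W_+^{r-2}|\nabla W|^2+\io W_+^{r-1}\cD.
\]
By \eqref{coercive} we have $W^2\le2\Lambda^2+C\cD$, so that
\begin{equation}\label{absorb}
\io W_+^{r+1}\le CE+C\io\Lambda^{r+1}.
\end{equation}
Test \eqref{Weq} with $W_+^{r-1}$. We use \eqref{Wbc}, \eqref{bdry} and the pointwise
bounds $(R-W)W_+^{r-1}\le\Lambda^r$ and $|b\nabla v|\le C(\Lambda^2+Z)$. This gives
\begin{align*}
\frac1r\frac d{dt}\io W_+^r+\frac12E\le{}&C\io\Lambda^r(u+|\nabla\ln v|)
+C\io W_+^{r-2}(\Lambda^2+Z+W_+)|\nabla W|\\
&+C\io W_+^{r-1}\big(\Lambda^2+Z+W_++\cD^{\frac34}\big).
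\end{align*}
For any $\eta>0$, the second term on the right is at most
$\eta E+C_\eta\io W_+^{r-2}(\Lambda^4+Z^2+W_+^2)$. For any $\eta'>0$, Young's inequality
and \eqref{coercive} give
\begin{align*}
W_+^{r-2}Z^2+W_+^{r-1}\big(Z+\cD^{\frac34}\big)
&\le\eta'W_+^{r-1}\cD+C_{\eta'}\big(Z^2+W_+^{r-1}\big),\\
W_+^{r-2}\Lambda^4+W_+^{r-1}\Lambda^2+W_+^r&\le\eta'W_+^{r+1}+C_{\eta'}\Lambda^{2r},
\end{align*}
where we used $\Lambda\ge1$ and $\frac43(r+1)\le2r$. We choose the small parameters
successively and use \eqref{absorb}. This leads to
\begin{equation}\label{Wenergy}
\frac d{dt}\io W_+^r+c\io W_+^{r+1}
\le C\io\big(\Lambda^{2r}+u^2+Z^2+|\nabla\ln v|^2\big).
\end{equation}
The powers of $u$, $Z$ and $\nabla\ln v$ on the right do not depend on $r$.

{\it Step 4: integration in time.} We have $\io u^2\le CM^2$ and
$Z^2\le Cv|\nabla\ln v|^4$. We integrate \eqref{Wenergy} and use \eqref{Lambda},
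\eqref{logv} and Lemma \ref{L:grad} with $k=1$. Since $r+1=2q$ and
$-\Delta v\le-P\le W_++\Lambda$, we get
\[
\int_0^t\!\!\io(\Delta v)_-^{2q}\le CM^2(1+t)\qquad\text{for }t\le T.
\]
Apply the Cauchy--Schwarz inequality on each interval $(j,j+1)\cap(0,T)$. By Lemma
\ref{L:decay},
\[
\int_0^T\!\!\io v(\Delta v)_-^q\le CM\sum_{j=0}^\infty e^{-cj/M}\sqrt{j+2}
\le CM^{\frac52}.
\]
As $M\ge1$, this proves \eqref{onesided}.
\end{proof}

We can now close the loop. The variable $z=ue^{-\chi v}$ removes the taxis term, but it
creates a growth term of size $\io vz^{p+1}$. Where $v$ is not small, Lemma
\ref{L:interp} controls this term. Where $v$ is small, we reverse its sign by a weight
that increases near $v=0$.

\begin{lemma}\label{L:Lp}
We have $\|u(\cdot,t)\|_p\le C$ for all $t<T_{\max}$.
\end{lemma}

\begin{proof}
With $z=ue^{-\chi v}$ we have $u/e\le z\le u$ and
$u_t=\nabla\cdot(ve^{2\chi v}z\nabla z)+\ell uv$. Abbreviate
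\begin{gather*}
I_0=\io vz^{p-1}|\nabla z|^2,\qquad S=\io vz^{p+1},\\
I_1=\io v^{\frac12}|\nabla v|^2z^{p+1},\qquad I_2=\io v^{\frac52}z^{p+1+\sigma}.
\end{gather*}
By Lemma \ref{L:interp} and \eqref{basic}, with $q$ as in that lemma,
\begin{equation}\label{useinterp}
I_1+I_2\le C_0\Big\{I_0+S+\io v(\Delta v)_-^q\Big\}.
\end{equation}
Let $\lambda=2p\chi+1$. For $\delta\in(0,1/\lambda]$, to be chosen below, put
\[
\omega(v)=1+\lambda\delta\big(1-e^{-v/\delta}\big),\qquad
\beta(v)=e^{\chi v}\big(\omega'(v)-(p-1)\chi\omega(v)\big).
\]
Then $1\le\omega\le2$. The functional $\mathcal F=\io uz^{p-1}\omega(v)$ is comparable
to $\io u^p$, and it satisfies
\begin{align}\label{Fid}
\mathcal F'={}&-p(p-1)\io ve^{2\chi v}\omega z^{p-1}|\nabla z|^2
-p\io ve^{2\chi v}\omega'z^p\nabla z\cdot\nabla v\nonumber\\
&-\io e^{\chi v}\beta vz^{p+1}+\io\beta z^p\Delta v+p\ell\io\omega z^{p-1}uv.
\end{align}
We estimate the five terms in turn. The constants $C_\delta$ may depend on $\delta$,
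whereas $C_0$ and $C_1$ do not.

The first term is at most $-2I_0$. Since
$v^{\frac12}\omega'^2=\lambda^2v^{\frac12}e^{-2v/\delta}\le\lambda^2\sqrt\delta$, the
second is at most $\frac12I_0+C_1\sqrt\delta\,I_1$.

For the third term, note that $\omega'-(p-1)\chi\omega\ge1-\lambda v/\delta$. Hence
$e^{\chi v}\beta\ge1-e^2\lambda v/\delta$, and Young's inequality gives
\begin{align*}
-\io e^{\chi v}\beta vz^{p+1}&\le-S+C_\delta\io v^2z^{p+1}
\le-\frac78S+C_\delta\io v^{\frac52}z^{p+1}\\
&\le-\frac78S+\sqrt\delta\,I_2+C_\delta\io v.
\end{align*}
In the fourth term we integrate by parts. Using $v^{-\frac12}\le Cv^{-1}$, we find
\begin{align*}
\io\beta z^p\Delta v
&\le C_\delta\io z^{p-1}|\nabla z||\nabla v|+C_\delta\io z^p|\nabla v|^2\\
&\le\frac12I_0+\sqrt\delta\,I_1+C_\delta\io vz^{p-1}|\nabla\ln v|^2\\
&\le\frac12I_0+\sqrt\delta\,I_1+\frac18S+C_\delta\io v|\nabla\ln v|^{p+1}.
\end{align*}
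The fifth term is at most $\frac14S+C\io v$.

Now fix $\delta$ so small that $C_0(C_1+1)\sqrt\delta\le\frac14$. Then \eqref{Fid} and
\eqref{useinterp} yield
\begin{equation}\label{Fineq}
\mathcal F'+\frac14S\le C\io v(\Delta v)_-^q+C\io v|\nabla\ln v|^{p+1}+C\io v.
\end{equation}
By Lemma \ref{L:grad} with $k=\frac{p-1}2$ and Young's inequality, for every $\eta>0$,
\[
\int_0^t\!\!\io v|\nabla\ln v|^{p+1}\le C+\eta\int_0^tS+C_\eta\int_0^t\!\!\io v.
\]
Integrate \eqref{Fineq} over $(0,t)$ with $t\le T$, and take $\eta$ small. Lemmas
\ref{L:decay} and \ref{L:onesided} give
\[
(M-1)^p\le C\sup_{t<T}\mathcal F(t)\le C+CM+CM^3.
\]
Since $M$ is finite and $p>3$, it follows that $M\le C$, independently of $T$ and
$\eps$.
\end{proof}

From here on, a change of the time variable reduces the problem to one of porous medium
type.

\begin{lemma}\label{L:Linfty}
We have $T_{\max}=\infty$, and \eqref{harnack} holds. Moreover, there are
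$\theta\in(0,1)$ and $\kappa>0$, independent of $\eps$, such that
\begin{equation}\label{holder}
u\le C,\qquad
|u(x,t)-u(x',t')|\le C|x-x'|^\theta+C|e^{-\kappa t}-e^{-\kappa t'}|^{\frac\theta2}
\end{equation}
for all $x,x'\in\Ob$ and $t,t'\ge0$. Finally,
\begin{equation}\label{diss}
\int_0^\infty\!\!\io uv|\nabla u|^2\le C.
\end{equation}
\end{lemma}

\begin{proof}
In Lemma \ref{L:Lp} the odd integer $p\ge n+4$ is arbitrary. So $u$ is bounded in every
$L^j(\Omega)$ with $j<\infty$, and Lemma \ref{L:harnack} applies. Introduce
\[
\tau(t)=\int_0^t\!\!\io v,\qquad a=\frac v{\io v}.
\]
By \eqref{harnack}, we have $c\le a\le C$, $|\nabla v|\le C$ and
$|\tau(t)-\tau(t')|\le C|e^{-\kappa t}-e^{-\kappa t'}|$ for some $\kappa>0$. As a
function of $(x,\tau)$, $u$ solves
\begin{equation}\label{pme}
u_\tau=\nabla\cdot(au\nabla u)-\nabla\cdot(\chi au^2\nabla v)+\ell au
\end{equation}
with no-flux boundary conditions. The diffusivity in \eqref{pme} is at least $cu$. The
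functions $u$, $au^2\nabla v$ and $au$ are bounded in every $L^j(\Omega)$ with
$j<\infty$, uniformly in $\tau$. Under these hypotheses, the Moser iteration in
\cite[Lemma A.1]{TW} gives $u\le C$. Hence $T_{\max}=\infty$ by Lemma \ref{L:local}.

Now $u$ is a bounded solution of an equation of porous medium type with $c\le a\le C$,
bounded lower order coefficients and Lipschitz initial data. By \cite{PV}, it is bounded
in $C^{\theta,\frac\theta2}$ with respect to $(x,\tau)$, up to $\partial\Omega$ and
$\tau=0$. This proves \eqref{holder}.

Finally, testing the first equation with $2u$ gives
\[
\frac d{dt}\io u^2+\io uv|\nabla u|^2\le\chi^2\io u^3v|\nabla v|^2+2\ell\io u^2v
\le C\io uv,
\]
and \eqref{diss} follows from \eqref{basic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We restore the index $\eps$. Let $T>0$. By \eqref{holder} and Schauder estimates
\cite{LSU}, $(v_\eps)$ is bounded in $C^{2+\theta,1+\frac\theta2}(\Ob\times[0,T])$.
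Comparison gives $v_\eps\ge e^{-CT}\min v_0$ on this set. Hence \eqref{diss} bounds
$(u_\eps^2)$ in $L^2((0,T);W^{1,2}(\Omega))$. By the Arzel\`a--Ascoli theorem and a
diagonal argument, there is a sequence $\eps\searrow0$ along which, for every $T>0$,
\begin{gather*}
u_\eps\to u\ \text{ in }C^0(\Ob\times[0,T]),\qquad
v_\eps\to v\ \text{ in }C^{2,1}(\Ob\times[0,T]),\\
\nabla u_\eps^2\rightharpoonup\nabla u^2\ \text{ in }L^2(\Omega\times(0,T)).
\end{gather*}
The limit satisfies $u\ge0$ and $v>0$. These convergences suffice to pass to the limit in
the second equation of \eqref{reg} and in the weak form of the first. The limit inherits
\eqref{harnack} and \eqref{holder}, which contain the asserted bound.
\end{proof}

\section{Large time behavior}

The total change of the population is limited by the available nutrient.

\begin{lemma}\label{L:dual}
For all $t>0$ and $\psi\in W^{1,\infty}(\Omega)$,
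\[
\Big|\io(u(\cdot,t)-u_0)\psi\Big|
\le C\|\psi\|_{W^{1,\infty}(\Omega)}\Big\{\io v_0\Big\}^{\frac12}.
\]
\end{lemma}

\begin{proof}
Let $\|\psi\|_{W^{1,\infty}(\Omega)}\le1$. Since $u_\eps$ and $\nabla v_\eps$ are
bounded, \eqref{reg} gives
\[
\int_0^\infty\Big|\frac d{dt}\io u_\eps\psi\Big|
\le\Big\{\int_0^\infty\!\!\io u_\eps v_\eps|\nabla u_\eps|^2\Big\}^{\frac12}
\Big\{\int_0^\infty\!\!\io u_\eps v_\eps\Big\}^{\frac12}
+C\int_0^\infty\!\!\io u_\eps v_\eps.
\]
Use \eqref{diss}, \eqref{basic} and $\io v_0\le|\Omega|/\chi$, and let $\eps\searrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $f=u(\cdot,t)-u_0$ and $d=\{\io v_0\}^{1/2}$. Since $f$ is bounded, we may assume
that $d\le1$. Let $x_0\in\Ob$ and $\rho\in(0,1]$. Let $\psi$ be the multiple of
$(\rho-|x-x_0|)_+$ with $\io\psi=1$. As $\Omega$ is smooth,
$\|\psi\|_{W^{1,\infty}(\Omega)}\le C\rho^{-n-1}$. By \eqref{holder} and Lemma
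\ref{L:dual},
\[
|f(x_0)|\le C\rho^\theta+C\rho^{-n-1}d.
\]
The choice $\rho=d^{1/(n+1+\theta)}$ proves the claim with
$\mu=\frac\theta{2(n+1+\theta)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By \eqref{holder}, $u(\cdot,t)$ converges uniformly to a nonnegative function
$u_\infty\in C^\theta(\Ob)$, and
$\|u(\cdot,t)-u_\infty\|_\infty\le Ce^{-\kappa\theta t/2}$. The decay of $v$ is
contained in \eqref{harnack}. By Theorem \ref{T2},
\[
\max u_\infty-\min u_\infty\ge\max u_0-\min u_0-2C(K)\Big\{\io v_0\Big\}^\mu.
\]
The right-hand side is positive if $u_0$ is not constant and $\io v_0$ is small enough.
\end{proof}

\begin{remark}\label{rem}
The value $1$ in \eqref{thr} matters only through the interval in Lemma \ref{L:g}. The
same function $g$ works on a slightly longer interval, so this value is not optimal.
However, the first inequality in \eqref{riccati} cannot be satisfied on arbitrarily long
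intervals. For $s\ge1$ it implies that $y=(g-\frac12-s)/s$ obeys
$y'\ge\frac12(1+y^2)$, and so $y$ blows up before $s=1+2\pi$. Removing \eqref{thr} in
all dimensions would therefore require a further idea.
\end{remark}

\end{document}
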